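\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Closed formul\ae\ for the conformally equivariant quantization,
its inverse and its star product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conformally equivariant quantization and its inverse are computed in closed
form, in all degrees and all signatures. The conformally invariant star product
is thereby made explicit, and it is shown to converge.
\end{abstract}

\section*{Introduction}

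\emph{Equivariant quantization} is the problem of attaching a differential
operator to a symbol in a way which commutes with a given Lie algebra of vector
fields. It goes back to Lecomte and Ovsienko \cite{lo} for projective geometry,
and to Duval, Lecomte and Ovsienko \cite{dlo} for conformal geometry. Later
contributions include \cite{deo,do1,do2,ld,m,r,s}.

Let $V=\mathbb R^n$, $n\geq3$, carry a nondegenerate symmetric form $x\cdot y$
of any signature, and write $x^2=x\cdot x$. Let $\mathfrak g$ be the Lie algebra
of conformal vector fields. It acts on the space $\mathcal D_{\lambda,\mu}$ of
differential operators from $\lambda$-densities to $\mu$-densities. It also acts
on the space $\cS=C^\infty(V)[\xi]$ of symbols, viewed as densities of weight
$\delta=\mu-\lambda$. A \emph{conformally equivariant quantization} is a
$\mathfrak g$-map $Q:\cS\to\mathcal D_{\lambda,\mu}$ such that $Q\sigma$ has
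principal symbol $\sigma$ whenever $\sigma$ is homogeneous in $\xi$. It exists
and is unique for generic $\delta$ \cite{dlo}, and the exceptional weights were
classified by \v Silhan \cite{s} and Michel \cite{m}.

In projective geometry the analogous map is a hypergeometric series in one
operator \cite{do2,lo}, and the invariant star product is explicit \cite{deo}.
In conformal geometry, $Q$ is obtained by diagonalizing a Casimir operator
\cite{dlo} or by composing tractor operators \cite{s}. The lack of an explicit
formula is pointed out in \cite[Section 4.1]{deo}. To our knowledge, closed
formul\ae\ have been given only in degree two \cite{do1}, in degree three
\cite{ld}, and for trace-free symbols \cite{r}. This article treats all symbols.

An operator $A$ is identified with its normal symbol
$A(x,\xi)=e^{-x\cdot\xi}Ae^{x\cdot\xi}$, so that $Q$ becomes an endomorphism of
$\cS$. As in \cite{dlo}, let
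\[
R=\xi^2,\quad T=\partial_\xi^2,\quad D=\partial_x\cdot\partial_\xi,\quad
G=\xi\cdot\partial_x,\quad \Delta=\partial_x^2,
\]
and put $R'=R+2G+\Delta$. Let $\mathcal H_l$ be the space of harmonic
polynomials in $\xi$ which are homogeneous of degree $l$. Then $\cS$ is the
direct sum of the submodules $\cS^{j,l}=C^\infty(V)\otimes\cP^{j,l}$, where
$\cP^{j,l}=R^j\mathcal H_l$. Denote by $\Pi_l$ the projection onto $\cS^{0,l}$.
Throughout,
\[
h=\frac n2,\quad a=n\lambda,\quad b=n(1-\mu),\quad c=a+b=n(1-\delta),\quad k=2j+l .
\]
With $(x)_m=x(x+1)\cdots(x+m-1)$, set
\begin{align*}
[a]_{j,l}&=(a)_{j+l}\,(a-h+1)_j,\\
N_{j,l}&=(c+k-1)_l\,(c-n+j+1)_j\,(c-h+j+l)_j .
\end{align*}
Call $\delta$ \emph{critical} if some $N_{j,l}$ vanishes, that is, if
$n\delta\in\{2,3,\dots\}\cup\{h+1,h+2,\dots\}$.

\begin{maintheorem}\label{A}
Let $\lambda,\mu\in\mathbb C$, with $\delta$ not critical.
\smallskip

i) On $\cS^{j,l}$, the conformally equivariant quantization is
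\begin{equation}\label{Q}
Q=\frac{[a]_{j,l}[b]_{j,l}}{N_{j,l}}\sum
\frac{(c+k-1)_{k-2i-2m-r}\;R^i\,{R'}^m\,D^r\,T^{i+m}}
{4^{i+m}\,i!\,m!\,r!\,(a-h+1)_i(b-h+1)_m(a)_{k-2m-r}(b)_{k-2i}},
\end{equation}
summed over $i,m,r\geq0$ with $i+m\leq j$ and $2i+2m+r\leq k$. The apparent poles
in $a$ and $b$ are removable, as $N_{j,l}Q$ is a polynomial in $(a,b)$.
\smallskip

ii) The inverse of $Q$ is $\Sigma=\sum_{j,l}\Sigma^{j,l}$, where
\begin{equation}\label{S}
\Sigma^{j,l}=\frac{R^j\,\Pi_l}{4^j\,j!\,(h+l)_j}\sum_{m=0}^{l}\ \sum_{i,r\geq0}
\gamma_{m,i,r}\;G^m\Delta^iD^r\,T^{j+m+i},
\end{equation}
\begin{align}
\gamma_{m,i,r}&=\frac{(-1)^{i+r}\,M_{m,i,r}}
{2^{m+2i}\,m!\,i!\,r!\,(c+k-h+1)_{m+i}},\notag\\
M_{m,i,r}&=\sum_{e=0}^m(-1)^e\binom me
\frac{(b+j-h+1)_{m-e}}{(c+2j-n+2)_{m-e}}\,
\frac{(a+j+l)_{i+r+e}\,(b+j+l)_i}{(c+2j+2l)_{2i+r+e}} .\label{M}
\end{align}
On a given symbol, only finitely many terms are nonzero.
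\end{maintheorem}

For $\lambda=\mu=\frac12$, composition of operators yields the unique homogeneous
conformally invariant star product $\star$ on $\cS$ \cite{deo,dlo}.
Theorem~\ref{A} expresses each of its terms as an explicit finite sum, see
\eqref{star}. The coefficients can then be estimated. Let $\mathcal A$ be the
Fr\'echet space of entire functions of $(x,\xi)\in\mathbb C^{2n}$ which are
$O(e^{\varepsilon(|x|^2+|\xi|^2)})$ for every $\varepsilon>0$.

\begin{maintheorem}\label{B}
For every $\hbar\in\mathbb C$, the conformally invariant star product extends
from polynomials to a continuous, associative, $\mathfrak g$-invariant product on
$\mathcal A$. The series in $\hbar$ which defines it converges absolutely in
$\mathcal A$.
\end{maintheorem}

This is the space on which the Moyal product is known to converge \cite{ommy,w}.
Theorem~\ref{A} is established in four stages.

\bigskip
\centerline{EQUIVARIANCE AS A SYSTEM OF BESSEL EQUATIONS}
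\medskip
\centerline{A RODRIGUES SOLUTION AND ITS PRINCIPAL SYMBOL}
\medskip
\centerline{A SECOND SOLUTION, SUMMED IN NORMAL ORDER}
\medskip
\centerline{INVERSION BY INTEGRATION OVER DOUBLE CONES}
\bigskip

The first stage transposes $Q$ into a bi-differential operator with tensor
values. The resulting equations are an instance of the F-method \cite{kp1}.

The second stage uses the \emph{source operator} of Beckmann and Clerc \cite{bc},
and Clerc's Rodrigues formula for its iterates \cite{c}. That formula gives the
scalar-valued operators of Ovsienko and Redou \cite{or}, which correspond to
$l=0$. Here the iteration is started from a trace-free symbol of any degree, and
it provides the factor $N_{j,l}$.

The third stage solves the same equations by a product of two Bessel functions of
the Lorentz cone \cite{fk}. The bi-differential operators so obtained are those
of Peng and Zhang \cite{pz}. In conformal field theory they are called
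double-twist operators, see \cite{beps}. What is needed here is their
normalization by the principal symbol and their normal form.

The integral used in the fourth stage occurs in physics as an operator product
block \cite{clmms,dhhm}, and is a holographic operator in the sense of
\cite{kp2}. Its expansion for $l=0$ goes back to \cite{fgg}, and the case of
higher spin is studied in \cite{dos}. All the properties that we use are proved
below.

Sections 1 to 4 carry out these four stages. Section 5 deals with the star
product, and Section 6 contains examples. The formul\ae\ hold in every adapted
chart of a conformally flat manifold. Curved manifolds are not considered.

\section{Symbols and Bessel operators}

\subsection{Preliminaries}

The space $\mathcal H_l$ is spanned by the powers $(z\cdot\xi)^l$ with
$z\in V_{\mathbb C}$, $z^2=0$. The spaces $\mathcal H_l$ are irreducible and
pairwise inequivalent under the orthogonal Lie algebra. For
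$\tau\in\mathcal H_l$,
\begin{equation}\label{TR}
T(R^\nu\tau)=4\nu(\nu+l+h-1)\,R^{\nu-1}\tau .
\end{equation}
The Chu--Vandermonde identity will be used in the form
\begin{equation}\label{CV}
\sum_{e=0}^L\binom Le(x+e)_{L-e}\,(y+L-e)_e=(x+y+L-1)_L .
\end{equation}

The algebra $\mathfrak g$ is spanned by its affine vector fields and by
\[
K_v=x^2\,v\cdot\partial_x-2(v\cdot x)\,x\cdot\partial_x,\qquad v\in V .
\]
Let $\pi_a(X)=X+\frac an\Div X$. This is the action on $\lambda$-densities, and
$\pi_b$ is dual to the action on $\mu$-densities. For affine $X$, the actions on
$\mathcal D_{\lambda,\mu}$ and on $\cS$ coincide.

\subsection{The Bessel system}

Let $\mathcal E=\xi\cdot\partial_\xi$ and
\[
\cB^a_v=2(\mathcal E+a)\,v\cdot\partial_\xi-(v\cdot\xi)\,T .
\]
As $\pi_a(K_v)=K_v-2a\,v\cdot x$, one has
$\pi_a(K_v)e^{x\cdot\xi}=-\cB^a_v\,e^{x\cdot\xi}$. On functions of
$(\xi,\zeta)\in V\times V$, let $\cB^{a,b}_v$ be $\cB^a_v$ acting in $\xi$ minus
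$\cB^b_v$ acting in $\zeta$. Then
\begin{equation}\label{piB}
\big(\pi_a(K_v)\otimes1+1\otimes\pi_b(K_v)\big)\,e^{x\cdot\xi-y\cdot\zeta}
=-\cB^{a,b}_v\,e^{x\cdot\xi-y\cdot\zeta}.
\end{equation}

A \emph{family} will mean a linear map $p\mapsto q_p$ from $\cP^{j,l}$ to the
homogeneous polynomials of degree $k$ in $(\xi,\zeta)$, commuting with the
orthogonal Lie algebra. It defines a map $\cS^{j,l}\to\mathcal D_{\lambda,\mu}$ by
\begin{equation}\label{family}
\varphi(x)\,p(\xi)\longmapsto q_p(\xi,\xi+\partial_x)\,\varphi .
\end{equation}
These maps are exactly the differential operators which commute with the affine
part of $\mathfrak g$. Under \eqref{family}, multiplication by $\xi^2$ and by
$\zeta^2$ correspond to $R$ and $R'$. The term of order $k$ is
$\varphi(x)\,q_p(\xi,\xi)$.

\begin{proposition}\label{criterion}
The map \eqref{family} is $\mathfrak g$-equivariant if and only if
$\cB^{a,b}_vq_p=0$ for all $v$ and $p$.
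\end{proposition}

\begin{proof}
Let $\varphi$ have compact support, and let $A$ be the image of $\varphi p$.
Integration by parts gives $\int g\,Af=\int\varphi\,J_p(f,g)$, where
\[
J_p(f,g)(x)=q_p(\partial_x,-\partial_y)\,f(x)g(y)\big|_{y=x}.
\]
So \eqref{family} is equivariant if and only if $J$ intertwines
$\pi_a\otimes\pi_b$ with the Lie derivative on the bundle of tensor densities
dual to $\cS^{j,l}$. This holds for affine vector fields. A translate of $K_v$
differs from $K_v$ by an affine vector field, so the condition for $K_v$ need
only be checked at $x=0$. There $K_v$ vanishes to second order, and the Lie
derivative of every section is zero. The condition is therefore
\[
J_p(\pi_a(K_v)f,g)(0)+J_p(f,\pi_b(K_v)g)(0)=0 .
\]
It suffices to test it on $f=e^{x\cdot\xi}$ and $g=e^{-y\cdot\zeta}$, and
\eqref{piB} concludes.
\end{proof}

\begin{proposition}\label{inj}
Let $b\geq h$. A polynomial $q$ such that $q(\xi,0)=0$ and $\cB^{a,b}_vq=0$ for
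all $v$ is zero.
\end{proposition}

\begin{proof}
Otherwise, let $q_m$ be its nonzero component of lowest degree $m\geq1$ in
$\zeta$. It is killed by all the $\cB^b_v$, acting in $\zeta$. Contracting $v$
with $\zeta$ gives $\zeta^2\partial_\zeta^2\,q_m=2m(m-1+b)\,q_m$. By \eqref{TR},
the eigenvalues of $\zeta^2\partial_\zeta^2$ in degree $m$ are $4i(m-i+h-1)$ with
$0\leq 2i\leq m$. They are at most $m^2+2m(h-1)$, which is smaller than
$2m(m-1+b)$. This is a contradiction.
\end{proof}

\section{The source operator and the Rodrigues formula}

Let $\nabla=\partial_\xi+\partial_\zeta$ and $w_{s,t}=(\xi^2)^s(\zeta^2)^t$, for
any local branches of the powers on $V_{\mathbb C}$. In the variables
$(\xi,\zeta)$, the source operator is
$F_{s,t}=w_{s,t}^{-1}\circ\nabla^2\circ w_{s+1,t+1}$. By the Leibniz rule,
\begin{equation}\label{F}
\begin{split}
F_{s,t}={}&\xi^2\zeta^2\,\nabla^2+4\big((s+1)\,\zeta^2\,\xi+(t+1)\,\xi^2\,\zeta\big)\cdot\nabla\\
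&+4(s+1)(s+h)\,\zeta^2+8(s+1)(t+1)\,\xi\cdot\zeta+4(t+1)(t+h)\,\xi^2 .
\end{split}
\end{equation}
In particular its coefficients are polynomials in $(\xi,\zeta,s,t)$. From now on
$s=a-h$ and $t=b-h$.

\begin{proposition}\label{source}
One has $\cB^{a,b}_v\circ F_{s,t}=F_{s,t}\circ\cB^{a+1,b+1}_v$.
\end{proposition}

\begin{proof}
For any $\alpha$ and $\nu$, the Leibniz rule gives
\[
\cB^\alpha_v\circ R^\nu=R^\nu\circ\Big(\cB^{\alpha+2\nu}_v
+4\nu(\alpha+\nu-h)\,\frac{v\cdot\xi}{R}\Big).
\]
The last term vanishes for $\alpha=h-\nu$, so that
\begin{equation}\label{KS}
\cB^{n-a,n-b}_v\circ w_{s,t}=w_{s,t}\circ\cB^{a,b}_v .
\end{equation}
Next, $K_v$ acting on both variables multiplies $(x-y)^2$ by $-2v\cdot(x+y)$.
Hence multiplication by $(x-y)^2$ intertwines $\pi_\alpha\otimes\pi_\beta$ with
$\pi_{\alpha-1}\otimes\pi_{\beta-1}$. On $e^{x\cdot\xi-y\cdot\zeta}$ this
multiplication agrees with $\nabla^2$, and \eqref{piB} yields
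\begin{equation}\label{mult}
\cB^{\alpha,\beta}_v\circ\nabla^2=\nabla^2\circ\cB^{\alpha-1,\beta-1}_v .
\end{equation}
Apply in turn \eqref{KS}, then \eqref{mult} with $(\alpha,\beta)=(n-a,n-b)$, then
\eqref{KS} at $(a+1,b+1)$.
\end{proof}

For $\tau\in\mathcal H_l$, let
\[
\tau^{a,b}(\xi,\zeta)=\sum_{e=0}^l\frac{(a+e)_{l-e}\,(b+l-e)_e}{(l-e)!}\,
(\zeta\cdot\partial_\xi)^{l-e}\,\tau(\xi).
\]

\begin{lemma}\label{start}
One has $\cB^{a,b}_v\tau^{a,b}=0$, and
\[
\tau^{a,b}(\xi,0)=(b)_l\,\tau(\xi),\qquad
\tau^{a,b}(\xi,\xi)=(c+l-1)_l\,\tau(\xi).
\]
\end{lemma}

\begin{proof}
Take $\tau=(z\cdot\xi)^l$ with $z^2=0$. Then
$\tau^{a,b}=\sum_e u_e\,(z\cdot\xi)^e(z\cdot\zeta)^{l-e}$, where
$u_e=\binom le(a+e)_{l-e}(b+l-e)_e$. Since
\[
\cB^a_v(z\cdot\xi)^e=2e(a+e-1)(v\cdot z)(z\cdot\xi)^{e-1},
\]
the equation reads $(e+1)(a+e)\,u_{e+1}=(l-e)(b+l-e-1)\,u_e$, and this holds. The
two values are $u_l\tau$ and $(\sum u_e)\tau$, and the sum is given by \eqref{CV}.
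\end{proof}

\begin{theorem}\label{rod}
For $p=R^j\tau\in\cP^{j,l}$, let
\begin{equation}\label{Rod}
\widetilde q_p=w_{s,t}^{-1}\;\nabla^{2j}\big(w_{s+j,t+j}\;\tau^{a+j,b+j}\big).
\end{equation}
This is a family, polynomial in $(a,b)$ and killed by all the $\cB^{a,b}_v$.
Moreover
\begin{equation}\label{values}
\widetilde q_p(\xi,0)=4^j\,[b]_{j,l}\;p(\xi),\qquad
\widetilde q_p(\xi,\xi)=4^j\,N_{j,l}\;p(\xi).
\end{equation}
If $\delta$ is not critical, the families $\widetilde q/(4^jN_{j,l})$ define a
conformally equivariant quantization $Q$.
\end{theorem}

\begin{proof}
One has
$\widetilde q_p=F_{s,t}F_{s+1,t+1}\cdots F_{s+j-1,t+j-1}\,\tau^{a+j,b+j}$. The
first assertions follow from \eqref{F}, Proposition \ref{source} and Lemma
\ref{start}.

By \eqref{F}, $(F_{s,t}q)(\xi,0)=4b(b-h+1)\,\xi^2\,q(\xi,0)$. Hence
$\widetilde q_p(\xi,0)$ is equal to $4^j(b)_j(b-h+1)_j(b+j)_l\,p$, which is the
first value.

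On the diagonal $\zeta=\xi$, the operator $\nabla$ restricts to $\partial_\xi$.
As $s+t=c-n$,
\[
\widetilde q_p(\xi,\xi)=(c+k-1)_l\;R^{\,n-c}\,T^j\big(R^{\,c-n+2j}\tau\big),
\]
and $j$ applications of \eqref{TR} give the second value. The last assertion
follows from Proposition \ref{criterion}.
\end{proof}

Being the identity plus terms which lower the degree, $Q$ is bijective.

\begin{proposition}\label{unique}
Assume that $\delta$ is not critical. Let $\Phi:\cS\to\cS$ be a
$\mathfrak g$-map which strictly lowers the degree, and is a differential
operator in each degree. Then $\Phi=0$.
\end{proposition}

\begin{proof}
The module $\cS$ depends only on $c$, so we may take $b=h$ and $a=c-h$. On
$\cS^{j,l}$, the map $Q\Phi$ comes from a family $q$ which solves the Bessel
system and vanishes on the diagonal. By Schur's lemma, $q_p(\xi,0)$ is a fixed
multiple of $p$. Since $[b]_{j,l}\neq0$, Proposition \ref{inj} shows that $q$ is
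a multiple of $\widetilde q$. Since $N_{j,l}\neq0$, restriction to the diagonal
shows that this multiple is zero.
\end{proof}

A $\mathfrak g$-map which lowers the degree is automatically differential
(\cite{lo}, see \cite[Lemma 2.2]{m}). So Proposition \ref{unique} also recovers
the uniqueness of $Q$.

\section{The quantization map in normal form}

In this section and the next one, assume that $a,b>h$. This is no restriction,
because in each degree the identities to be proved are rational in $(a,b)$.
Consider the formal series
\[
E_a(\xi,y)=\sum_{e,i\geq0}\frac{(\xi\cdot y)^e\,(\xi^2y^2)^i}
{4^i\,e!\,i!\,(a)_{e+2i}\,(a-h+1)_i}.
\]

\begin{lemma}\label{bessel}
One has $\cB^a_vE_a=2(v\cdot y)\,E_a$.
\end{lemma}

\begin{proof}
With $\omega=\xi\cdot y$,
\begin{align*}
\cB^a_v(\omega^eR^i)={}&2e(a+e+2i-1)(v\cdot y)\,\omega^{e-1}R^i\\
&+(v\cdot\xi)\big(4i(a-h+i)\,\omega^eR^{i-1}-e(e-1)\,y^2\omega^{e-2}R^i\big).
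\end{align*}
The first line sums to $2(v\cdot y)E_a$. In the second line, the contributions of
the indices $(e,i+1)$ and $(e+2,i)$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} i)]
By Lemma \ref{bessel}, the family
\[
\widehat q_p(\xi,\zeta)=E_a(\xi,\partial_y)\,E_b(\zeta,\partial_y)\,p(y)\big|_{y=0}
\]
solves the Bessel system. By \eqref{TR},
$R^iT^ip=4^i(-j)_i(1-j-l-h)_i\,p$ for $p\in\cP^{j,l}$. The Gauss summation
formula then gives
\[
\widehat q_p(\xi,0)=\frac{{}_2F_1(-j,1-j-l-h;a-h+1;1)}{(a)_k}\,p
=\frac{(a+j+l)_j}{(a)_k\,(a-h+1)_j}\,p=\frac{p}{[a]_{j,l}} .
\]
By Proposition \ref{inj} and \eqref{values},
$\widetilde q=4^j[a]_{j,l}[b]_{j,l}\,\widehat q$. It remains to show that
$\widehat q$ corresponds to the sum in \eqref{Q}.

Fix the indices $i$ in $E_a$ and $m$ in $E_b$. The polynomial $P=T^{i+m}p$ is
homogeneous of degree $d=k-2i-2m$, and is zero if $i+m>j$. The contribution to
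$\widehat q_p$ is
\[
\frac{(\xi^2)^i(\zeta^2)^m}{4^{i+m}\,i!\,m!\,(a-h+1)_i(b-h+1)_m}\;
\sum_{e+e'=d}\frac{(\xi\cdot\partial_y)^e(\zeta\cdot\partial_y)^{e'}P(y)}
{e!\,e'!\,(a)_{e+2i}\,(b)_{e'+2m}} .
\]
Put $\zeta=\xi+\eta$, so that $\eta$ stands for $\partial_x$ and
$D=\eta\cdot\partial_\xi$. Then
\[
(\xi\cdot\partial_y)^e(\zeta\cdot\partial_y)^{e'}P
=\sum_r\binom{e'}r(d-r)!\,(D^rP)(\xi).
\]
With $L=d-r$, the coefficient of $D^rP$ in the sum over $e,e'$ is therefore
\[
\frac1{r!}\sum_{e=0}^L\binom Le\frac1{(a)_{2i+e}\,(b)_{2m+r+L-e}}
=\frac{(c+k-1)_L}{r!\,(a)_{k-2m-r}\,(b)_{k-2i}},
\]
by \eqref{CV} with $x=a+2i$ and $y=b+2m+r$. This proves \eqref{Q}. The statement
on the poles is contained in Theorem \ref{rod}.
\end{proof}

\section{The symbol map}

The main point is the equivariance of $\Sigma^{j,l}$. In each degree, this is an
identity between differential operators with polynomial coefficients, and it is
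insensitive to complexification. We may therefore take the signature to be
$(+,-,\dots,-)$. Let $\Omega$ be the open forward cone.

\subsection{An integral over double cones}

Let $\Psi$ be the space of smooth functions $\psi(w,Z)$ on $V\times V$ which are
harmonic and homogeneous of degree $l$ in $Z$. A local conformal map $g$, with
conformal factor $\kappa$, acts by
\[
g^*\psi(w,Z)=\kappa(w)^{c+2j}\,\psi\big(gw,g'(w)Z\big).
\]
With this action, the pairing
$\langle R^j\tau,\psi\rangle=\int\psi(x,\partial_\xi)\tau(x,\xi)\,dx$ between
compactly supported elements of $\cS^{j,l}$ and $\Psi$ is invariant.

Put $\alpha=a+j+l$ and $\beta=b+j+l$. For $y-x\in\Omega$, define
\[
\cO\psi(x,y)=\big((y-x)^2\big)^{h-c-j-l}\int
\big((w-x)^2\big)^{\alpha-h}\big((y-w)^2\big)^{\beta-h}\,\psi(w,Z)\,dw,
\]
where $w$ runs over the double cone $(x+\Omega)\cap(y-\Omega)$ and
\[
Z=Z(x,y,w)=\frac{w-x}{(w-x)^2}+\frac{y-w}{(y-w)^2}.
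\]
The integrand is bounded, as $a,b>h$.

\begin{proposition}\label{cov}
The map $\cO$ intertwines the action of $\mathfrak g$ on $\Psi$ with
$\pi_b\otimes\pi_a$.
\end{proposition}

\begin{proof}
Let $g=\exp\varepsilon X$ with $X\in\mathfrak g$ and $\varepsilon$ small. Recall
that $(gx-gy)^2=\kappa(x)\kappa(y)(x-y)^2$. By this relation and continuity in
$\varepsilon$, the map $g$ sends the double cone of $(x,y)$ onto that of
$(gx,gy)$. The vector $Z$ is the gradient in $w$ of
$\frac12\log\big((w-x)^2/(y-w)^2\big)$, and $g$ changes this function by a term
independent of $w$. Hence
\[
Z(gx,gy,gw)=\kappa(w)^{-2}\,g'(w)\,Z(x,y,w).
\]
Change the variable of integration in $\cO\psi(gx,gy)$. The exponent of
$\kappa(w)$ is $(\alpha+\beta-n)+n-2l=c+2j$, and those of $\kappa(x)$ and
$\kappa(y)$ are $-b$ and $-a$. Thus
\[
\kappa(x)^b\kappa(y)^a\,\cO\psi(gx,gy)=\cO(g^*\psi)(x,y),
\]
and it remains to differentiate at $\varepsilon=0$.
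\end{proof}

Let $\theta$ and $\theta'$ be independent random variables on $[0,1]$, with beta
laws of parameters $(\alpha,\beta)$ and $(b+j-h+1,\,a+j-h+1)$ respectively.
Expanding $(\theta'-\theta)^m$ shows that \eqref{M} can be written
\begin{equation}\label{moment}
M_{m,i,r}=\mathbb E\big[\theta^{i+r}(1-\theta)^i(\theta'-\theta)^m\big].
\end{equation}

\begin{proposition}\label{expand}
Let $z^2=0$ and $\psi=e^{-w\cdot\eta}(z\cdot Z)^l$. As formal series in $\eta$,
\begin{multline*}
\cO\psi(x,x+u)\\
=C\,e^{-x\cdot\eta}\sum_{m,i,r}\frac{\gamma_{m,i,r}}{(l-m)!}\,
(z\cdot\eta)^m(\eta^2)^i(u\cdot\eta)^r\,(u^2)^{j+m+i}(z\cdot u)^{l-m},
\end{multline*}
where $m\leq l$ and $C>0$ depends only on $n,a,b,j,l$.
\end{proposition}

\begin{proof}
All computations are made coefficientwise in $\eta$, and $\doteq$ denotes
equality up to a positive factor depending only on $n,a,b,j,l$. For
$\xi\in\Omega$ and $\nu-e>h-1$,
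\begin{equation}\label{riesz}
\int_\Omega e^{-\xi\cdot u}(z\cdot u)^e(u^2)^{\nu-e-h}du
=\pi^{h-1}2^{2\nu-e-1}\,\Gamma(\nu)\Gamma(\nu-e-h+1)\,
\frac{(z\cdot\xi)^e}{(\xi^2)^{\nu}} .
\end{equation}
For $e=0$ this is the formula of M.~Riesz \cite{ri}. The general case follows by
applying $(-z\cdot\partial_\xi)^e$ to that formula with $\nu-e$ in place of
$\nu$.

Write $\cO\psi(x,x+u)=e^{-x\cdot\eta}(u^2)^{h-c-j-l}I(u)$. By the binomial
formula for $(z\cdot Z)^l$, the function $I$ is a sum of convolutions on
$\Omega$:
\[
I=\sum_{e=0}^l\binom le\Big(e^{-u\cdot\eta}(z\cdot u)^e(u^2)^{\alpha-e-h}\Big)*
\Big((z\cdot u)^{l-e}(u^2)^{\beta-(l-e)-h}\Big).
\]
Take the Laplace transform $\widehat I(\xi)$, using \eqref{riesz}. The factors
which depend on $e$ are
\[
\binom le\Gamma(b+j-h+1+e)\,\Gamma(a+j-h+1+l-e)\,
\big(z\cdot(\xi+\eta)\big)^e(z\cdot\xi)^{l-e}.
\]
Up to a constant, their sum is $\mathbb E\big[(z\cdot(\xi+\theta'\eta))^l\big]$.
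The remaining factor is
\[
\big((\xi+\eta)^2\big)^{-\alpha}(\xi^2)^{-\beta}
=\mathbb E\Big[\big(\xi_\theta^2+\theta(1-\theta)\eta^2\big)^{-\alpha-\beta}\Big],
\qquad\xi_\theta=\xi+\theta\eta,
\]
by Feynman's formula
$A^{-\alpha}B^{-\beta}=\mathbb E[(\theta A+(1-\theta)B)^{-\alpha-\beta}]$. Since
$\xi+\theta'\eta=\xi_\theta+(\theta'-\theta)\eta$, it follows that
\begin{multline*}
\widehat I(\xi)\doteq\sum_{m,i}\binom lm\frac{(-1)^i(\alpha+\beta)_i}{i!}
(z\cdot\eta)^m(\eta^2)^i\\
\times\mathbb E\Big[\theta^i(1-\theta)^i(\theta'-\theta)^m\,
(z\cdot\xi_\theta)^{l-m}(\xi_\theta^2)^{-\alpha-\beta-i}\Big].
\end{multline*}
Now read \eqref{riesz} backwards, with $\nu=\alpha+\beta+i$ and $e=l-m$. Then
$\nu-e=c+k+m+i$, and the shift from $\xi$ to $\xi_\theta$ produces the factor
$e^{-\theta u\cdot\eta}$. The factor $\Gamma(\nu)$ cancels $(\alpha+\beta)_i$, so
\begin{multline*}
I(u)\doteq\sum_{m,i}\binom lm
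\frac{(-1)^i(z\cdot\eta)^m(\eta^2)^i\,(z\cdot u)^{l-m}(u^2)^{c+k-h+m+i}}
{2^{m+2i}\,i!\,(c+k-h+1)_{m+i}}\\
\times\mathbb E\big[\theta^i(1-\theta)^i(\theta'-\theta)^me^{-\theta u\cdot\eta}\big].
\end{multline*}
Expand the exponential and use \eqref{moment}.
\end{proof}

\subsection{The inversion formula}

\begin{proof}[Proof of Theorem \ref{A} ii)]
By Proposition \ref{expand}, $\cO$ maps polynomial elements of $\Psi$ to
polynomials in $(x,y)$. For such a polynomial $\Phi$, and for
$A\in\mathcal D_{\lambda,\mu}$ with compact support, put
\[
\langle A,\Phi\rangle=\int A(x,\partial_u)\,\Phi(x,x+u)\big|_{u=0}\,dx .
\]
For $\Phi=g(x)f(y)$ this is $\int g\,Af$. So the pairing is invariant when $\Phi$
transforms under $\pi_b\otimes\pi_a$.

Let $\psi=\varphi(w)(z\cdot Z)^l$, with $\varphi$ a polynomial. Then $\cO\psi$ is
given by Proposition \ref{expand}, where $\eta$ is replaced by $-\partial_x$
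acting on $\varphi$. Integration by parts gives
\[
\langle A,\cO\psi\rangle=C\int\varphi(x)\sum_{m,i,r}\gamma_{m,i,r}\,
\big(G^m\Delta^iD^rT^{j+m+i}A\big)_l(x,z)\,dx,
\]
where the subscript selects the component of degree $l$ in $\xi$. As $z^2=0$,
this component may be replaced by its harmonic part. Hence
$\langle A,\cO\psi\rangle$ is a fixed nonzero multiple of
$\langle\Sigma^{j,l}A,\psi\rangle$. These $\psi$ span the polynomial elements of
$\Psi$, which separate the compactly supported elements of $\cS^{j,l}$. By
Proposition \ref{cov}, $\Sigma^{j,l}$ is equivariant.

By \eqref{TR}, $T^jR^j=4^jj!\,(h+l)_j$ on $\cS^{0,l}$. So the term $m=i=r=0$ of
\eqref{S} is the projection onto $\cS^{j,l}$, while the term $(m,i,r)$ lowers the
degree by $m+2i+r$. Therefore $\Sigma Q-\Id$ is equivariant and strictly lowers
the degree. It vanishes by Proposition \ref{unique}.

Finally, no denominator in \eqref{S} vanishes when $\delta$ is not critical. The
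identity $\Sigma Q=\Id$ thus extends from $a,b>h$ to all the weights in the
statement.
\end{proof}

\section{The invariant star product}

\subsection{The explicit formula}

Let $\lambda=\mu=\frac12$, so that $a=b=h$ and $c=n$. On $\cS^{j,l}$, formula
\eqref{Q} becomes
\begin{equation}\label{Qhalf}
Q=\frac{\big(j!\,(h)_{j+l}\big)^2}{(n+k-1)_l(j+1)_j(h+j+l)_j}\sum
\frac{(n+k-1)_{k-2i-2m-r}\;R^i{R'}^mD^rT^{i+m}}
{4^{i+m}(i!\,m!)^2\,r!\,(h)_{k-2m-r}(h)_{k-2i}} .
\end{equation}
Let $Q_\nu$ and $\Sigma_\nu$ be the sums of the terms of \eqref{Qhalf} and
\eqref{S} which contain $\nu$ derivatives in $x$. They lower the degree in $\xi$
by $\nu$.

The star product is $\sigma\star\sigma'=\sum_\nu(i\hbar)^\nu B_\nu(\sigma,\sigma')$.
Here, for $\sigma$ and $\sigma'$ homogeneous of degrees $k$ and $k'$ in $\xi$,
$B_\nu(\sigma,\sigma')$ is the component of degree $k+k'-\nu$ of
$Q^{-1}(Q\sigma\circ Q\sigma')$. Normal symbols compose by the rule
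$\sum_\nu C_\nu$, where
\[
C_\nu(A,A')=\frac1{\nu!}\,(\partial_\xi\cdot\partial_{x'})^\nu
A(x,\xi)A'(x',\xi')\big|_{x'=x,\ \xi'=\xi}.
\]
So Theorem \ref{A} gives
\begin{equation}\label{star}
B_\nu(\sigma,\sigma')=\sum_{\nu_1+\nu_2+\nu_3+\nu_4=\nu}
\Sigma_{\nu_1}\,C_{\nu_2}\big(Q_{\nu_3}\sigma,\,Q_{\nu_4}\sigma'\big).
\end{equation}

\subsection{Convergence}

Choose complex coordinates in which $x^2=\sum x_e^2$. For a polynomial
$P(x,\xi)$, let $|P|$ be the sum of the absolute values of its coefficients.
Below, $C$ denotes various constants which depend only on $n$.

\begin{lemma}\label{bound}
Let $P,P'$ be homogeneous polynomials in $(x,\xi)$ whose degrees add up to $N$.
Then $B_\nu(P,P')$ is homogeneous of degree $N-2\nu$, and
\[
|B_\nu(P,P')|\leq C^N\,\nu!\;|P|\,|P'| .
\]
\end{lemma}

\begin{proof}
Homogeneity is clear, and we may assume $N\geq1$. Consider polynomials of degree
at most $N$. A derivative multiplies the norm by at most $N$. The projections
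onto the $\cP^{j,l}$ are orthogonal for the Fischer inner product. In degree $k$
the Fischer norm agrees with $\sqrt{k!}\,|\cdot|$ up to a factor $C^k$, so these
projections have norm at most $C^N$.

Every factorial or Pochhammer symbol in \eqref{Qhalf} and \eqref{S}, apart from
those in $M_{m,i,r}$, is of the form $(x)_e$ with $1\leq x\leq n+N+1$ and
$e\leq N$. Hence
\[
e^{-N}N^e\leq e!\leq(x)_e\leq C^NN^e ,
\]
where the first factor is the exponential of $-N$. Moreover $|M_{m,i,r}|\leq1$ by
\eqref{moment}, which remains valid for $a=b=h$. Counting factors, the
coefficient of the term $(i,m,r)$ of \eqref{Qhalf} is at most $C^NN^{-d}$ with
$d=2i+2m+r$. That of the term $(m,i,r)$ of \eqref{S} is at most $C^NN^{-d}$ with
$d=2j+2m+2i+r$. In both cases $d$ is the number of derivatives in $\xi$.

Once written in coordinates, the operators have at most $C^N$ terms. So $Q_\nu$
and $\Sigma_\nu$ have norm at most $C^NN^\nu\leq C^N\nu!$. Likewise $C_\nu$ has
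norm at most $n^\nu N^{2\nu}/\nu!\leq C^N\nu!$. As
$\nu_1!\,\nu_2!\,\nu_3!\,\nu_4!\leq\nu!$, the lemma follows from \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By the Cauchy estimates, the topology of $\mathcal A$ is defined by the norms
$\|P\|_\rho=\sum_N\rho^N\sqrt{N!}\,|P_N|$, where the $P_N$ are the homogeneous
components of $P$. Let $P,P'$ be homogeneous of degrees $N_1,N_2$, and
$N=N_1+N_2$. One has
\[
\nu!\,\sqrt{(N-2\nu)!}\leq\sqrt{N!}\leq2^{N/2}\sqrt{N_1!\,N_2!}.
\]
For $\rho^2\geq|\hbar|$, one also has
$\sum_{2\nu\leq N}|\hbar|^\nu\rho^{N-2\nu}\leq(2\rho)^N$. So Lemma \ref{bound}
gives
\[
\sum_\nu|\hbar|^\nu\,\|B_\nu(P,P')\|_\rho\leq\|P\|_{3C\rho}\,\|P'\|_{3C\rho}.
\]
Summing over homogeneous components extends this inequality to $\mathcal A$.
Polynomials are dense in $\mathcal A$, and $\mathfrak g$ acts on $\mathcal A$ by
continuous operators. Hence associativity and invariance extend as well.
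\end{proof}

\section{Some examples}

\subsection{Trace-free symbols and symbols of degree two}

For $j=0$, only $i=m=0$ occurs in \eqref{Q}, and
\[
Q=\sum_{r=0}^l\frac{(a+l-r)_r}{r!\,(c+2l-1-r)_r}\,D^r\qquad\text{on }\cS^{0,l}.
\]
This is the flat case of Radoux's formula \cite{r}. For $(j,l)=(1,0)$, the
constant term of \eqref{F} gives
\[
Q(R\varphi)=\Big(R+\frac{2(a-h+1)}{c-n+2}\,G
+\frac{a(a-h+1)}{(c-n+2)(c-h+1)}\,\Delta\Big)\varphi .
\]
Together they recover the quantization in degree two of \cite{do1}.

\subsection{Pure traces on half-densities}

For $a=b=h$, the weight $w_{s,t}$ is equal to $1$. The Weyl symbol of the
operator \eqref{family} is obtained by evaluating $q_p$ at
$(\xi-\frac12\partial_x,\ \xi+\frac12\partial_x)$. By \eqref{Rod}, the Weyl
symbol of $Q(R^j\varphi)$ is therefore
\[
\frac{1}{4^j\,(j+1)_j\,(h+j)_j}\;T^j\Big(\big(R+\tfrac14\Delta\big)^2-G^2\Big)^j\varphi .
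\]
For $j=2$, which lies beyond the previously known cases, it is equal to
\[
\Big(R^2-\frac13\,G^2+\frac{3n+2}{6(n+6)}\,R\Delta
+\frac{3n^2-2n+8}{48(n+4)(n+6)}\,\Delta^2\Big)\varphi .
\]

\end{document}
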